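\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{subproof}{\par\noindent {\it Proof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short proof of the spanning trail theorem for semicomplete digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trail is {\bf spanning} if it visits every vertex. Bang-Jensen, Havet and Yeo proved that a strong semicomplete digraph with two arc-disjoint $(x,y)$-paths has a spanning $(x,y)$-trail that does not use the arc $yx$. We prove this from the definitions in three short paragraphs, by examining one vertex outside a maximal trail. The argument needs no induction and no result on hamiltonian paths or cycles. It also yields their characterization of the arcs that lie in a spanning eulerian subdigraph, and their criterion for such a subdigraph to avoid a given arc.

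\medskip
\noindent{\bf Keywords:} Semicomplete digraph, Tournament, Spanning trail, Eulerian subdigraph, Arc-connectivity.
\end{abstract}

\section{Introduction}

A {\bf semicomplete} digraph is one in which any two distinct vertices are joined by at least one arc. When such a digraph is strong, it has a hamiltonian cycle by Camion's Theorem~\cite{camion}. Prescribing the ends of a hamiltonian path requires more connectivity.

\begin{theorem}[Thomassen~\cite{thomassen}]\label{thm:thomassen}
For any two distinct vertices $x,y$ of a $4$-strong semicomplete digraph, there is a hamiltonian $(x,y)$-path.
\end{theorem}

Bang-Jensen, Havet and Yeo~\cite{BHY} showed that much less is needed for trails. Their main theorem is the following. (Results of~\cite{BHY} are numbered as in the arXiv version.)

\begin{theorem}[Bang-Jensen, Havet and Yeo~{\cite[Theorem 11]{BHY}}]\label{thm:main}
If a strong semicomplete digraph $D$ contains two arc-disjoint $(x,y)$-paths, then $D\setminus\{yx\}$ contains a spanning $(x,y)$-trail.
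\end{theorem}

\begin{corollary}[{\cite[Theorems 4 and 9]{BHY}}]\label{cor:two}
A $2$-arc-strong semicomplete digraph has a spanning $(x,y)$-trail for all vertices $x,y$, and each of its arcs lies in a spanning eulerian subdigraph.
\end{corollary}

The proof in~\cite{BHY}, the only earlier one we know, is by induction on the order. It rests on Camion's Theorem, on a strengthening of it, and on two statements about hamiltonian paths. The two given paths are chosen extremally, the arcs of one are deleted, and the cases are distinguished by the position of $x$ and $y$ relative to a cut of what remains.

In Section~\ref{sec:trail}, we give a proof that uses none of this. If a maximal $(x,y)$-trail is not spanning, then some vertex outside it dominates an initial part of the trail and is dominated by the rest. The trail crosses between these two parts only once, and a second way of crossing would close a cycle through that vertex, which could be added to the trail.

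The two ways in which we enlarge a trail, inserting a vertex and adding a cycle, are standard. The first appears in the usual proof of Camion's Theorem. Both are used in~\cite[Lemmas 29 and 30]{BHY} for a different purpose, namely merging components of an eulerian factor. In particular, the proof of Lemma~30 there excludes a second arc between two parts of a closed trail by completing it to a $3$-cycle. For closed trails, our Lemma~\ref{lem:key} is essentially contained in an argument of Chen and Lin~\cite[proof of Corollary 4.4]{CL}. Our contribution is to show that these two operations, applied to an open trail, suffice for Theorem~\ref{thm:main}.

\medskip

The later sections are applications, and the proof of Theorem~\ref{thm:main} does not depend on them. An {\bf $(x,y)$-barrier} is a partition $(L,M,R)$ of the vertices into non-empty sets, with $y\in L$ and $x\in R$, such that there is no arc from $R$ to $M$, no arc from $M$ to $L$, and exactly one arc from $R$ to $L$. This configuration appears as an obstruction in~\cite[Section 5]{BHY}. In Section~\ref{sec:contain}, a few more lines show that it is the only one.

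\begin{theorem}\label{thm:barrier}
For distinct vertices $x,y$ of a strong semicomplete digraph $D$, the following are equivalent.
\begin{itemize}
\item[(i)] $D\setminus\{yx\}$ has a spanning $(x,y)$-trail.
\item[(ii)] Every vertex lies on some $(x,y)$-trail of $D$.
\item[(iii)] $D$ has no $(x,y)$-barrier.
\end{itemize}
\end{theorem}

From this we recover the characterization~\cite[Theorem 23]{BHY} of the arcs that lie in a spanning eulerian subdigraph. Spanning trails with prescribed ends in tournaments are also the subject of~\cite{LLZC}, which we have not been able to consult; we claim no priority for the tournament case of Theorem~\ref{thm:barrier}.

In Section~\ref{sec:avoid}, we derive the criterion~\cite[Theorem 36]{BHY} for avoiding one arc, without using circulations or eulerian factors. We do not treat the separate problem of avoiding $k\geq 2$ arcs. There the bound of~\cite{BHY} was improved by Bang-Jensen, D\'epr\'es and Yeo~\cite{BDY}, and Chen and Lin~\cite{CL} recently showed that arc-connectivity $k+1$ suffices.

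\section{Terminology}

Digraphs are finite, with neither loops nor parallel arcs; $2$-cycles are allowed. We write $v\to w$, and say that $v$ {\bf dominates} $w$, if $vw$ is an arc. For disjoint vertex sets, $X\mapsto Y$ means that all arcs from $X$ to $Y$ are present and none from $Y$ to $X$. We identify a vertex with the set containing only that vertex. Deleting an arc $e$ from $D$ gives $D\setminus\{e\}$. If $yx$ is not an arc, then $D\setminus\{yx\}=D$.

Walks, paths and cycles are directed. An {\bf $(x,y)$-trail} is a walk from $x$ to $y$ that repeats no arc, and it is {\bf closed} if $x=y$. An {\bf $(X,Y)$-path} starts in $X$, ends in $Y$, and has no other vertex in $X\cup Y$. The part of a path $Q$ from $v$ to $w$ is $Q[v,w]$. An {\bf eulerian} subdigraph consists of the vertices and arcs of a closed trail. Thus an arc $yx$ lies in a spanning eulerian subdigraph exactly when $D\setminus\{yx\}$ has a spanning $(x,y)$-trail.

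A digraph is {\bf strong} if every vertex can reach every other. An arc $e$ of a strong digraph $D$ is a {\bf cut-arc} if $D\setminus\{e\}$ is not strong, that is, if no other path leads from the tail of $e$ to its head. A strong digraph without cut-arcs is {\bf $2$-arc-strong}.

\section{Spanning trails in semicomplete digraphs}\label{sec:trail}

A {\bf maximal $(x,y)$-trail} is an $(x,y)$-trail of $D\setminus\{yx\}$ whose vertex set is not properly contained in that of another such trail. A strong digraph always has one, since an $(x,y)$-path does not use $yx$. We allow $x=y$.

\begin{lemma}\label{lem:key}
Let $W$ be a maximal $(x,y)$-trail in a strong digraph $D$, and suppose that every vertex outside $W$ is adjacent to every vertex of $W$. If $W$ is not spanning, then there are a vertex $u\notin V(W)$, a partition $(X,Y)$ of $V(W)$ and an arc $e$ from $X$ to $Y$ such that
\begin{itemize}
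\item[(i)] $x\in X$, $y\in Y$ and $Y\mapsto u\mapsto X$;
\item[(ii)] $D\setminus\{e\}$ has no $(X,Y)$-path.
\end{itemize}
\end{lemma}

\begin{proof}
Call an arc {\bf free} if it is neither $yx$ nor an arc of $W$. Every arc with an end outside $W$ is free. The maximality of $W$ has two consequences.
\begin{itemize}
\item[(a)] There is no arc $vw$ of $W$ with $v\to z\to w$ for some $z\notin V(W)$, since we could replace $vw$ by $vzw$.
\item[(b)] No cycle of free arcs has both a vertex on $W$ and a vertex outside $W$, since we could splice it into $W$.
\end{itemize}

As $D$ is strong, some vertex $u\notin V(W)$ has an in-neighbour on $W$. Let $X$ be the set of its out-neighbours on $W$, and $Y\neq\emptyset$ the set of its in-neighbours on $W$. These sets cover $V(W)$, and they are disjoint by (b) applied to $2$-cycles. There is a $(u,V(W))$-path, and by (b) its last vertex does not dominate $u$. So $X\neq\emptyset$. By (a), $W$ has no arc from $Y$ to $X$. Hence $W$ starts in $X$, ends in $Y$, and has exactly one arc $e$ from $X$ to $Y$. This gives (i).

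Suppose that $D\setminus\{e\}$ has an $(X,Y)$-path $Q$, say from $a$ to $b$. Each arc of $Q$ has an end outside $W$ or is an arc from $X$ to $Y$ other than $e$, so it is free. If $u\in V(Q)$, then the cycle $Q[a,u]\cup ua$ contradicts (b). Otherwise the cycle $Q\cup bua$ does. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}]
Take a maximal $(x,y)$-trail. If it is not spanning, then the arc $e$ of Lemma~\ref{lem:key} lies on every $(x,y)$-path. This is impossible if there are two arc-disjoint $(x,y)$-paths, or if $D$ is $2$-arc-strong.
\end{proof}

The two supplements to Theorem~\ref{thm:main} in~\cite[Remark 21]{BHY} can be obtained from this proof as well.

\begin{remark}\
\begin{itemize}
\item {\it The trail can be found in time $O(n^3)$, where $n=|V(D)|$.} Start from any $(x,y)$-path. While the trail is not spanning, the proof finds an enlargement of type (a) or (b) with a bounded number of graph searches.

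\item {\it The trail can be chosen to visit each vertex at most twice.} Take $W$ maximal among the trails with this property. Then (a) still holds. So every vertex that comes after an in-neighbour of $u$ on $W$ dominates $u$, and every vertex that comes before an out-neighbour of $u$ is dominated by $u$.

It remains to justify (b) for the cycles $C$ used in the proof. Each of them passes through $u$, and can meet $W$ only in the predecessor $b$ and the successor $a$ of $u$ on $C$. Modify $W\cup C$ as follows. If $W$ visits $b$ twice, let $b^-$ be the vertex just before the second visit, and replace the arcs $b^-b,bu$ by $b^-u$. If $W$ visits $a$ twice and $a\neq b$, let $a^+$ be the vertex just after the first visit, and replace $ua,aa^+$ by $ua^+$.

Each arc deleted from $W$ lies on a closed subtrail of $W$. If there are two, then one subtrail lies in $X$ and the other in $Y$. So the resulting digraph is connected, and the differences between out- and in-degrees are those of $W$. By Euler's theorem it is an $(x,y)$-trail. It avoids $yx$, contains $V(W)\cup\{u\}$, and visits no vertex more than twice.
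\end{itemize}
\end{remark}

\section{Spanning eulerian subdigraphs containing a given arc}\label{sec:contain}

\subsection{Barriers}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Clearly (i) implies (ii). In a barrier $(L,M,R)$, the only arc leaving $R$ is also the only arc entering $L$. A walk from $x$ to $y$ through $M$ uses this arc twice, so (ii) implies (iii).

Suppose that (i) fails, and apply Lemma~\ref{lem:key} to a maximal $(x,y)$-trail $W$. In $D\setminus\{e\}$, let $R\supseteq X$ be the set of vertices reachable from $X$, and let $L\supseteq Y$ be the set of vertices that can reach $Y$. By the lemma, $L\cap R=\emptyset$. An $(X,u)$-path in $D\setminus\{e\}$ would therefore meet $W$ only in its first vertex $a$, and with the arc $ua$ it would form a cycle contradicting (b). So $u\notin R$, and symmetrically $u\notin L$. Thus $M=V(D)\setminus(L\cup R)$ is not empty. The arc $e$ goes from $R$ to $L$, and no other arc leaves $R$ or enters $L$. Hence $(L,M,R)$ is a barrier, and (iii) fails.
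\end{proof}

In particular, an arc $yx$ lies in a spanning eulerian subdigraph if and only if there is no $(x,y)$-barrier.

\subsection{Barriers and bad arcs}

The characterization in~\cite{BHY} is phrased differently, and we now translate. A {\bf nice decomposition} of a strong digraph is a partition $(S_1,\dots,S_p)$ of its vertices into sets inducing strong subdigraphs, such that the cut-arcs are exactly the backward arcs. Here $\ind(v)=i$ for $v\in S_i$, and an arc $st$ is {\bf backward} if $\ind(s)>\ind(t)$. List the backward arcs as $s_1t_1,\dots,s_rt_r$ by non-increasing index of the tail, and put $\ind(t_0)=p$ and $\ind(s_{r+1})=1$. The set $S_i$ is {\bf ignored} if $\ind(s_{j+1})<i<\ind(t_{j-1})$ for some $1\leq j\leq r$. An arc $yx$ is {\bf bad} if it is of one of three kinds:
\begin{itemize}
\item {\bf regular-bad}: $\ind(y)<i<\ind(x)$ for some ignored set $S_i$;
\item {\bf left-bad}: $S_1=\{t_r\}$, $S_2=\{y\}$, $x\neq t_r$, and $t_ry$ is not an arc;
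\item {\bf right-bad}: $S_p=\{s_1\}$, $S_{p-1}=\{x\}$, $y\neq s_1$, and $xs_1$ is not an arc.
\end{itemize}
(Right-bad is the mirror image of left-bad. We have corrected a misprint in the arXiv version of~\cite{BHY}, which interchanges the ends of the arc in the last two conditions.)

\begin{theorem}[Bang-Jensen, Havet and Yeo~{\cite[Theorem 23]{BHY}}]\label{thm:bad}
Fix a nice decomposition of a strong semicomplete digraph $D$ on at least four vertices. The arcs lying in no spanning eulerian subdigraph of $D$ are exactly the bad arcs.
\end{theorem}

\begin{proof}
We need one fact from~\cite[Section 3]{BHY}, for which we include a proof.

\begin{claim}\label{claim:order}
Both $\ind(s_j)$ and $\ind(t_j)$ are strictly decreasing for $1\leq j\leq r$.
\end{claim}

\begin{subproof}
Otherwise there are distinct backward arcs $st,s't'$ with $\ind(t)\leq\ind(t')<\ind(s')\leq\ind(s)$. The cut-arc $s't'$ is the only arc leaving some set $Z$, and each $S_i$ lies inside $Z$ or outside it. Since $st$ does not leave $Z$, we have $s\notin Z$ or $t\in Z$. By symmetry, assume that $s\notin Z$. Then $\ind(s')<\ind(s)$ and $s's$ is not an arc, so $ss'$ is a backward arc. But $s'$ and $t$ are adjacent, so $ss'$ and $st$ cannot both be cut-arcs.
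\end{subproof}

Say that a backward arc $st$ {\bf covers} $i$ if $\ind(t)\leq i\leq\ind(s)$. If $1<i<p$, then some arc enters $S_1\cup\dots\cup S_{i-1}$, some arc leaves $S_{i+1}\cup\dots\cup S_p$, and all such arcs cover $i$. By Claim~\ref{claim:order}, $S_i$ is therefore ignored if and only if $1<i<p$ and exactly one backward arc covers $i$.

Consequently, if $yx$ is regular-bad, then $(S_1\cup\dots\cup S_{i-1},\,S_i,\,S_{i+1}\cup\dots\cup S_p)$ is an $(x,y)$-barrier. If $yx$ is left-bad, then $y\to t_r$ and all arcs entering $y$ or $t_r$ are backward. By Claim~\ref{claim:order}, both vertices have in-degree $1$, so $L=\{y\}$ and $M=\{t_r\}$ define a barrier. The right-bad case is symmetric.

\medskip

Conversely, let $yx$ be an arc, let $(L,M,R)$ be an $(x,y)$-barrier, and let $st$ be the arc from $R$ to $L$. We have $L\mapsto M\mapsto R$. The arc $st$ is a cut-arc and hence backward, so each $S_i$ lies within one of $L,M,R$. An arc from $L$ to $R$ can be bypassed through $M$, and an arc $mm'$ inside $M$ by $mstm'$. So none of these arcs is backward.

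Assume first that no arc from $L$ to $M$ or from $M$ to $R$ is backward. Then $L,M,R$ appear in this order in the decomposition, and every backward arc other than $st$ lies inside $L$ or inside $R$. Thus each $S_i\subseteq M$ is ignored, and $yx$ is regular-bad.

Otherwise, by symmetry, some arc $\ell m$ with $\ell\in L$ and $m\in M$ is backward, and hence a cut-arc. Then $\ell=t$, as otherwise $\ell stm$ bypasses it. There is no path of length $2$ from $t$ to $m$, so $t$ has no out-neighbour in $L$ and $m$ has no in-neighbour in $M$. No arc enters $L\setminus\{t\}$, so $L=\{t\}=\{y\}$. Now the only arcs entering $y$ and $m$ are the backward arcs $sy$ and $ym$. Hence $\{y\}$ and $\{m\}$ are sets of the decomposition, and $\ind(m)<\ind(y)<\ind(s)$. Any $z\notin\{m,y,s\}$ is dominated by both $y$ and $m$, so $yz$ is not a cut-arc and $\ind(z)>\ind(y)$. Therefore $S_1=\{m\}$, $S_2=\{y\}$ and $m=t_r$, and $yx$ is left-bad.

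The result now follows from Theorem~\ref{thm:barrier}.
\end{proof}

\section{Spanning eulerian subdigraphs avoiding a given arc}\label{sec:avoid}

No spanning eulerian subdigraph avoids a cut-arc. The other arcs are handled by the case $x=y$ of Lemma~\ref{lem:key}.

\begin{theorem}[Bang-Jensen, Havet and Yeo~{\cite[Theorem 36]{BHY}}]\label{thm:avoid}
Let $vw$ be an arc of a semicomplete digraph $D$ such that $D'=D\setminus\{vw\}$ is strong. Then $D'$ has no spanning eulerian subdigraph if and only if, in $D'$, the vertices $v,w$ are non-adjacent and the other vertices can be partitioned into sets $R_1,R_2$ with $R_1\mapsto\{v,w\}\mapsto R_2$ and exactly one arc from $R_2$ to $R_1$.
\end{theorem}

\begin{proof}
If $D'$ has this structure, then a closed walk through $v$ and $w$ enters $R_2$ twice, while only one arc leaves $R_2$. So it is not a trail.

Suppose that $D'$ does not have this structure. It suffices to find a closed trail through $v$ and $w$. Indeed, some maximal $(v,v)$-trail of $D'$ then contains $w$, and Lemma~\ref{lem:key} applies to it. It must be spanning, because conclusion (i) of the lemma is impossible when $x=y$.

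If $D'$ has a path of length at most $2$ from one of $v,w$ to the other, then any path back is arc-disjoint from it, and we are done. Otherwise $v$ and $w$ are non-adjacent, and every other vertex $z$ satisfies $z\mapsto\{v,w\}$ or $\{v,w\}\mapsto z$. This defines $R_1$ and $R_2$. As $D'$ is strong, there is an arc $ab$ from $R_2$ to $R_1$, and by assumption there is a second one, $a'b'$. Then $vabwa'b'v$ is the required closed trail.
\end{proof}

In the exceptional structure, the arc leaving $R_2$ is a cut-arc of $D$. So we also recover the result of~\cite{BHY} that any one arc of a $2$-arc-strong semicomplete digraph is avoided by some spanning eulerian subdigraph.

\end{document}
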